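\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=29mm]{geometry}
\usepackage{microtype}
\usepackage[authoryear,round]{natbib}
\setcitestyle{aysep={},notesep={, }}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\Pcal}{\mathcal P}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Dense nonuniqueness by direct contraction]{Dense nonuniqueness of Fr\'echet means\\ by direct contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

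\begin{document}

\begin{abstract}
Huckemann and Lytchak recently proved that, on a noncontractible complete finite-dimensional Alexandrov space, measures with one Fr\'echet mean and measures with several are both dense in the Wasserstein and total variation metrics, and that means cannot be selected continuously on any nonempty open set. We give a short proof. If all small one-point perturbations of some measure had unique means, two explicit families of means would contract the space. The proof needs no local contractibility, no theorem of Whitehead type and no Arzel\`a--Ascoli argument, and it derives the required cut-locus statement from textbook comparison geometry. It works for every exponent $1<p<\infty$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Consider a metric space $(Q,d)$ whose closed bounded subsets are compact. Write $\Pcal_2(Q)$ for the set of Borel probability measures on $Q$ with finite second moment, $W_2$ for the quadratic Wasserstein metric, and $\dTV(\mu,\nu):=\sup_A|\mu(A)-\nu(A)|$, with $A$ Borel, for the total variation metric. The \emph{Fr\'echet function} of $\mu\in\Pcal_2(Q)$ is
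\[
 F_\mu(x):=\int_Q d(x,z)^2\,d\mu(z)=W_2(\mu,\delta_x)^2 ,
\]
and its minimizers form the set $B(\mu)$ of \emph{Fr\'echet means} \citep{Fre48}. By the triangle inequality for $W_2$, the function $F_\mu$ is continuous and its sublevel sets are bounded. So every minimizing sequence is bounded and its cluster points are means. In particular, $B(\mu)\ne\emptyset$. Let $\Ucal\subseteq\Pcal_2(Q)$ consist of the measures with exactly one mean, denote that mean by $b(\mu)$, and put $\Ncal:=\Pcal_2(Q)\setminus\Ucal$.

A statistician who summarizes data by $b(\mu)$ would like uniqueness to survive small changes of $\mu$. \citet{HL26} showed that it never does when
\begin{equation}\label{eq:setup}
 \left\{\begin{array}{l}
 Q\mbox{ \it is a complete Alexandrov space with a lower curvature bound,}\\
 \mbox{\it has finite dimension, and is not contractible.}
 \end{array}\right.
\end{equation}
Closed connected Riemannian manifolds of positive dimension are examples. Our purpose is to give a simpler proof of their main result.

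\begin{maintheorem}[{\citealp{HL26}}]\label{thm:main}
Assume \eqref{eq:setup}, and give $\Pcal_2(Q)$ either of the metrics $W_2$ and $\dTV$. Then $\Ucal$ is dense and $\Ncal$ is dense. If $\Vcal\subseteq\Pcal_2(Q)$ is open and nonempty, then every map $s:\Vcal\to Q$ with $s(\mu)\in B(\mu)$ for all $\mu\in\Vcal$ is discontinuous in both metrics.
\end{maintheorem}

All approximations will use the \emph{one-point perturbations}
\[
 \mu_{t,y}:=(1-t)\mu+t\delta_y,\qquad 0\le t\le 1,\quad y\in Q .
\]
As \citet{HEH24} observed, placing the new atom at a mean produces uniqueness:
\begin{equation}\label{eq:unique}
 B(\mu_{t,x})=\{x\}\qquad\mbox{for } x\in B(\mu),\quad 0<t\le 1 .
\end{equation}
Indeed, in $F_{\mu_{t,x}}=(1-t)F_\mu+t\,d(\cdot,x)^2$ both summands are minimal at $x$, and the second is minimal only there. The substance of Theorem~\ref{thm:main} is that a one-point perturbation can also produce nonuniqueness. We prove this in the following form.

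\begin{maintheorem}\label{thm:perturb}
Assume \eqref{eq:setup}. For every $\mu\in\Pcal_2(Q)$ and every continuous function $\varepsilon:Q\to(0,1]$, there are $y\in Q$ and $0\le t\le\varepsilon(y)$ with $\mu_{t,y}\in\Ncal$.
\end{maintheorem}

The proof, in Section~\ref{sec:density}, writes down a contraction of $Q$ under the assumption that no such pair exists. Starting from $b(\mu)$, raise the weight of an atom at $y$ from $0$ to $\varepsilon(y)$ and follow the mean, arriving at a point $f(y)$. Then shift the mass of $\delta_{f(y)}$ gradually to $y$ and follow the mean again, arriving at $y$. Both stages depend continuously on $y$ because unique means depend continuously on the measure. Section~\ref{sec:extensions} treats prescribed weights and other exponents.

We take from \citet{HL26} the key idea of moving an atom and joining it to the mean by a unique geodesic, as well as the deduction of the statement on selections from \eqref{eq:unique}. Their proof of density keeps the weight fixed. It uses the local contractibility of Alexandrov spaces \citep{MY19} and a theorem of Whitehead type \citep{Du58} to find a map of a sphere into $Q$ that is not null-homotopic. A localization estimate then confines the perturbed means to a contractible neighborhood, and an Arzel\`a--Ascoli argument provides a homotopy along geodesics. Three changes remove all four of these steps. Varying the weight gives the null-homotopy directly. Letting the weight depend on $y$ allows the atom to range over all of $Q$, compact or not. Regarding the points of a geodesic as two-point means makes the second homotopy continuous for the same reason as the first.

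That an atom is joined to a mean by only one geodesic goes back to \citet{LB14} for manifolds. For Alexandrov spaces, \citet{HL26} quote it from \citet[Theorem~7.6]{LH25}; see \citet[Theorem~7]{LPRS23} for a related flatness property of the tangent cone at a mean. We claim no novelty for this fact, but we prove it in Section~\ref{sec:atoms}, so that the argument is complete. On manifolds, \citet{LH25} add the derivatives of $F_\mu$ in two opposite directions. We do the same with a polar vector \citep[Section~1.3]{Pet07} in place of the opposite direction.

Earlier obstructions to uniqueness include the global theorem of \citet{EGH62} on continuous symmetric means, and the result of \citet{CCS24} that on a closed manifold every Dirac measure is a Wasserstein limit of measures with several means. In the other direction, almost every sample of a given size on a complete manifold has a unique mean \citep{AM14}. Corollary~\ref{cor:atom} shows that under \eqref{eq:setup} every sample can nevertheless be extended by one point to a sample with several means.

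\section{Continuity, geodesics, and atoms}\label{sec:atoms}

In this section $Q$ is a complete Alexandrov space of finite positive dimension with a lower curvature bound. Geodesics are always minimizing and of unit speed. We use only the following standard facts; see \citet[Sections~2.5, 4.5, 10.8 and 10.9]{BBI01} and \citet[\S7]{BGP92}.

\begin{enumerate}
\item[(F1)] Closed bounded sets are compact, and any two points are joined by a geodesic. Two geodesics from $x$ to $y$ that form the angle $0$ at $x$ coincide.
\item[(F2)] The space of directions $\Sigma$ at a point $x$ is compact. It is the completion, in the angle metric $\angle\le\pi$, of the set of directions of geodesics starting at $x$. If $\dim Q=1$, it consists of one point or of two points at distance $\pi$. Otherwise it is a geodesic space of curvature at least $1$. Thus, with $\ip{\xi}{\eta}:=\cos\angle(\xi,\eta)$, every geodesic $c:[0,\ell]\to\Sigma$ with $0<\ell<\pi$ satisfies
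\[
 \sin(\ell)\,\ip{\xi}{c(s)}\le\sin(\ell-s)\,\ip{\xi}{c(0)}+\sin(s)\,\ip{\xi}{c(\ell)}
 \qquad(\xi\in\Sigma,\ 0\le s\le\ell).
\]
\item[(F3)] \emph{First variation.} For $z\neq x$, let $S_z\subseteq\Sigma$ be the set of directions of geodesics from $x$ to $z$. If a geodesic $\gamma$ leaves $x$ in the direction $\zeta$, then $t\mapsto d(\gamma(t),z)$ has the right derivative $-\sup_{\eta\in S_z}\ip{\zeta}{\eta}$ at $0$.
\end{enumerate}

The first two lemmas are elementary and do not involve curvature.

\begin{lemma}\label{lem:cont}
The maps $(\mu,t,y)\mapsto\mu_{t,y}$ and $b:\Ucal\to Q$ are continuous with respect to $W_2$.
\end{lemma}

\begin{proof}
To pass from $\mu_{t,y}$ to $\mu_{s,y}$, move the mass $|t-s|\mu$ to or from $y$. To pass from $\mu_{s,y}$ to $\nu_{s,z}$, mix an optimal coupling of $\mu$ and $\nu$ with $\delta_{(y,z)}$. This gives
\begin{equation}\label{eq:W2}
 W_2(\mu_{t,y},\nu_{s,z})\le\sqrt{|t-s|\,F_\mu(y)}+W_2(\mu,\nu)+d(y,z),
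\end{equation}
which proves the first claim. If $\mu_n\to\mu$ in $\Ucal$, the triangle inequality and the minimality of $b(\mu_n)$ give
\[
 W_2(\mu,\delta_{b(\mu_n)})\le W_2(\mu,\delta_{b(\mu)})+2W_2(\mu,\mu_n).
\]
So $b(\mu_n)$ is a minimizing sequence for $F_\mu$. It is therefore bounded, and its only cluster point is $b(\mu)$.
\end{proof}

\begin{lemma}\label{lem:two}
If only one geodesic joins $x$ to $y$, then $(1-t)\delta_x+t\delta_y\in\Ucal$ for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
We may assume $0<t<1$. With $\alpha=d(x,w)$ and $\beta=d(w,y)$, the Fr\'echet function at $w$ is
\[
 (1-t)\alpha^2+t\beta^2=t(1-t)(\alpha+\beta)^2+\bigl((1-t)\alpha-t\beta\bigr)^2\ge t(1-t)\,d(x,y)^2 .
\]
Equality holds exactly when $w$ lies on a geodesic from $x$ to $y$ and $\alpha=t\,d(x,y)$.
\end{proof}

On a manifold, the next lemma holds with $\xi^*=-\xi$ and $\lambda=1$. In general it expresses the existence of polar vectors. The choice of an extremal direction in its proof follows \citet[Section~1.3]{Pet07}.

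\begin{lemma}\label{lem:polar}
For every $\xi\in\Sigma$ there are $\xi^*\in\Sigma$ and $\lambda\ge0$ such that
\begin{equation}\label{eq:polar}
 \ip{\xi}{\eta}+\lambda\ip{\xi^*}{\eta}\ge0\qquad\mbox{for all }\eta\in\Sigma .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\xi^*$ farthest from $\xi$. If $\ip{\xi}{\xi^*}\ge0$, then $\lambda=0$ works. Otherwise put $\lambda:=-\ip{\xi}{\xi^*}$. The case of two points at distance $\pi$ is clear, so let $\Sigma$ be geodesic. By continuity we may assume $0<\ell:=\angle(\xi^*,\eta)<\pi$. Along a geodesic $c$ from $\xi^*$ to $\eta$ we have $\ip{\xi}{c(s)}\ge-\lambda$, by the choice of $\xi^*$. Hence (F2) gives
\[
 \sin(s)\,\ip{\xi}{\eta}\ge-\lambda\bigl(\sin(\ell)-\sin(\ell-s)\bigr).
\]
Dividing by $s$ and letting $s\downarrow0$ yields $\ip{\xi}{\eta}\ge-\lambda\cos\ell$, which is \eqref{eq:polar}.
\end{proof}

\begin{lemma}[{\citealp[Theorem~7.6]{LH25}}]\label{lem:atom}
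Let $\nu\in\Pcal_2(Q)$, $x\in B(\nu)$ and $\nu(\{y\})>0$. Then only one geodesic joins $x$ to $y$.
\end{lemma}

\begin{proof}
We may assume $y\ne x$. For $\zeta\in\Sigma$ put $g_x(\zeta):=0$ and
\[
 g_z(\zeta):=d(x,z)\sup_{\eta\in S_z}\ip{\zeta}{\eta}\qquad(z\ne x).
\]
If a geodesic $\gamma$ leaves $x$ in the direction $\zeta$, then by (F3) the quotient $\bigl(d(\gamma(t),z)^2-d(x,z)^2\bigr)/t$ tends to $-2g_z(\zeta)$ as $t\downarrow0$. Its absolute value is at most $2d(x,z)+t$, and its $\nu$-integral is nonnegative because $x$ is a mean. So $z\mapsto g_z(\zeta)$ is measurable, and dominated convergence gives
\begin{equation}\label{eq:first}
 \int_Q g_z(\zeta)\,d\nu(z)\le0 .
\end{equation}
Since $g_z$ is $d(x,z)$-Lipschitz on $\Sigma$, both conclusions extend to all $\zeta\in\Sigma$.

Now let $\xi,\xi'\in S_y$, and choose $\xi^*$ and $\lambda$ for $\xi$ by Lemma~\ref{lem:polar}. The function
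\[
 h(z):=g_z(\xi)+\lambda\,g_z(\xi^*)
\]
is nonnegative, by \eqref{eq:polar} applied to any $\eta\in S_z$. Its integral is nonpositive by \eqref{eq:first}, so it vanishes at the atom $y$. Using $\xi$ in the first supremum and $\xi'$ in the second, and then \eqref{eq:polar}, we get
\[
 0=\frac{h(y)}{d(x,y)}\ge1+\lambda\ip{\xi^*}{\xi'}\ge1-\ip{\xi}{\xi'} .
\]
Thus $\xi=\xi'$, and (F1) finishes the proof.
\end{proof}

\section{Contraction and density}\label{sec:density}

\begin{proof}[Proof of Theorem~\ref{thm:perturb}]
Suppose that $\mu_{t,y}\in\Ucal$ whenever $y\in Q$ and $0\le t\le\varepsilon(y)$.

\emph{From a constant to the perturbed mean.}
By Lemma~\ref{lem:cont}, the map
\[
 G(y,t):=b\bigl(\mu_{t\varepsilon(y),y}\bigr)
\]
is continuous on $Q\times[0,1]$. It is a homotopy from the constant $b(\mu)$ to $f:=G(\cdot,1)$.

\emph{From the perturbed mean to the identity.}
The point $f(y)$ is the mean of a measure with an atom at $y$. By Lemmas~\ref{lem:atom} and~\ref{lem:two}, the map
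\begin{equation}\label{eq:H}
 H(y,t):=b\bigl((1-t)\delta_{f(y)}+t\delta_y\bigr)
\end{equation}
is defined on all of $Q\times[0,1]$, and by Lemma~\ref{lem:cont} it is continuous. It is a homotopy from $f$ to the identity.

Hence $Q$ is contractible, contrary to \eqref{eq:setup}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the definition of $\dTV$ and by \eqref{eq:W2},
\begin{equation}\label{eq:close}
 \dTV(\mu_{t,y},\mu)\le t,\qquad W_2(\mu_{t,y},\mu)^2\le t\,F_\mu(y).
\end{equation}
Given $\mu\in\Pcal_2(Q)$ and $0<r\le1$, apply Theorem~\ref{thm:perturb} with $\varepsilon(y):=r/(1+F_\mu(y))$. It yields a measure $\mu_{t,y}\in\Ncal$ for which both bounds in \eqref{eq:close} are at most $r$. So $\Ncal$ is dense in both metrics.

If $x\in B(\mu)$, then $\mu_{t,x}\to\mu$ in both metrics as $t\downarrow0$, and $B(\mu_{t,x})=\{x\}$ by \eqref{eq:unique}. So $\Ucal$ is dense in both metrics. Moreover, a selection $s$ on $\Vcal$ that is continuous at $\mu\in\Vcal$ in either metric satisfies $s(\mu)=\lim_{t\downarrow0}s(\mu_{t,x})=x$ for \emph{every} $x\in B(\mu)$. This is impossible at the points of $\Vcal\cap\Ncal$, and that set is nonempty.
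\end{proof}

\section{Consequences and extensions}\label{sec:extensions}

Theorem~\ref{thm:main} is now proved and does not depend on this section.

\subsection{Prescribed weights}
Formula \eqref{eq:H} shows more generally that two continuous maps into $Q$ are homotopic if their values at each point are joined by only one geodesic. For maps defined on a compact metric space this is Lemma~2.3 of \citet{HL26}. If $\mu$ already has an atom, we can apply this observation twice and prescribe any weight.

\begin{corollary}\label{cor:atom}
Assume \eqref{eq:setup}. If $\mu\in\Pcal_2(Q)$ has an atom and $0<\varepsilon<1$, then $\mu_{\varepsilon,y}\in\Ncal$ for some $y\in Q$. In particular, for all $x_1,\dots,x_N\in Q$, $N\ge1$, there is $x_{N+1}\in Q$ such that the sample $x_1,\dots,x_{N+1}$ has more than one mean.
\end{corollary}

\begin{proof}
Otherwise $f(y):=b(\mu_{\varepsilon,y})$ is defined and continuous on $Q$. Let $o$ be an atom of $\mu$. By Lemma~\ref{lem:atom}, the point $f(y)$ is joined to each of $y$ and $o$ by only one geodesic. So $f$ is homotopic both to the identity and to a constant, contrary to \eqref{eq:setup}. For samples, take the empirical measure and $\varepsilon=1/(N+1)$.
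\end{proof}

The atom cannot be omitted. Every point of a round sphere is a mean of the uniform distribution $\mu$, so \eqref{eq:unique} gives $\mu_{\varepsilon,y}\in\Ucal$ for all $y$ and all $0<\varepsilon\le1$.

\citet{HL26} also prove the following companion to Theorem~\ref{thm:main}, which prescribes a small weight for arbitrary $\mu\in\Ucal$. To recover it we follow their argument and quote their two topological inputs. Under \eqref{eq:setup}, every point has a contractible neighborhood \citep{MY19}, and some map $u:\mathbb S^k\to Q$ is not null-homotopic \citep{Du58}. These facts are used nowhere else in this paper.

\begin{corollary}[{\citealp{HL26}}]\label{cor:compact}
Assume \eqref{eq:setup}, and let $K$ be the compact set $u(\mathbb S^k)$. If $\mu\in\Ucal$ and $\varepsilon>0$ is small enough, then $\mu_{\varepsilon,y}\in\Ncal$ for some $y\in K$.
\end{corollary}

\begin{proof}
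Let $C$ be a contractible neighborhood of $b(\mu)$. By Lemma~\ref{lem:cont}, there is $\rho>0$ such that $b(\nu)\in C$ for all $\nu\in\Ucal$ with $W_2(\nu,\mu)<\rho$. Let $0<\varepsilon\le1$ satisfy $\varepsilon\max_KF_\mu<\rho^2$. If $\mu_{\varepsilon,y}\in\Ucal$ for all $y\in K$, then $z\mapsto b(\mu_{\varepsilon,u(z)})$ takes values in $C$ by \eqref{eq:close}, and is homotopic to $u$ by Lemma~\ref{lem:atom}. This contradicts the choice of $u$.
\end{proof}

\subsection{Other exponents}
For $1<p<\infty$, let $\Pcal_p(Q)$ be the space of probability measures with finite $p$-th moment, with the Wasserstein metric $W_p$. Define means as the minimizers of $F_{\mu,p}(x):=\int_Q d(x,z)^p\,d\mu(z)$, and define $\Ucal$ and $\Ncal$ accordingly. \citet{HL26} treat these exponents on Riemannian manifolds. The proof above covers Alexandrov spaces as well.

\begin{theorem}\label{thm:p}
Let $Q$ satisfy \eqref{eq:setup}, or let it be a noncontractible complete connected Riemannian manifold. For every $1<p<\infty$, Theorems~\ref{thm:main} and~\ref{thm:perturb} hold with $\Pcal_p(Q)$, $W_p$ and $F_{\mu,p}$ in place of $\Pcal_2(Q)$, $W_2$ and $F_\mu$.
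\end{theorem}

\begin{proof}
Facts (F1)--(F3) hold on complete connected Riemannian manifolds without any curvature bound. In \eqref{eq:W2} the square root becomes a $p$-th root, and in \eqref{eq:close} the square becomes a $p$-th power.

For Lemma~\ref{lem:two}, let $0<t<1$. The strictly convex function $(1-t)\alpha^p+t\beta^p$ has exactly one minimizer on $\{\alpha,\beta\ge0:\alpha+\beta\ge d(x,y)\}$, and by monotonicity it satisfies $\alpha+\beta=d(x,y)$. Exactly one point of $Q$ realizes these distances from $x$ and $y$.

In Lemma~\ref{lem:atom}, replace the factor $d(x,z)$ in $g_z$ by $d(x,z)^{p-1}$. The difference quotients of $d(\gamma(t),z)^p$ tend to $-p\,g_z(\zeta)$, also for $z=x$ because $p>1$. For $t\le1$ they are dominated by the integrable function $p\,(d(x,z)+1)^{p-1}$. The remaining steps are unchanged.
\end{proof}

\end{document}
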